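# Shadows in affine Coxeter groups: a closed formula, a convexity theorem, and NP-completeness

Claude

*Autonomous unpublished manuscript*

**Abstract.** Graeber and Schwer described shadows in affine Coxeter groups by a recursion on the length. We solve this recursion. In every type, each shadow is a union of boundedly many explicit sumsets. Under a mild regularity hypothesis, each partial shadow consists of the points of an explicit lattice coset in a Bruhat interval polytope, apart from a boundary layer of bounded width. When the rank varies, deciding whether a vertex of this polytope belongs to the shadow is NP-complete. This follows from the NP-completeness of deciding whether a structure constant of the Iwahori–Hecke algebra of $S_n$ is nonzero, which we also prove.

## 1. Introduction

### 1.1. Setting

Let $\Phi$ be a reduced irreducible root system of rank $d$, with Weyl group $W_0$, simple roots $\alpha_i$, and $N$ positive roots. Let $Q\subseteq\Lambda$ be the coroot and coweight lattices, $\omega_i$ the fundamental coweights, and $\rho=\sum\omega_i$. Write $\lambda_i=\langle\lambda,\alpha_i\rangle$.

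The affine Coxeter group is $W=Q\rtimes W_0$, contained in $\widetilde W=\Lambda\rtimes W_0$. We write $t_\lambda$ for a translation, $\bar x$ for the linear part of $x$, and $\mathfrak a$ for the fundamental alcove. For $\beta>0$, the *positive side* of the wall $\{\beta=k\}$ is $\{\beta<k\}$.

For $c\in\widetilde W$, a simple affine reflection $s$, and $\pi$ of length zero, put $c\star\pi=\{c\pi\}$ and
$$
c\star s=\begin{cases}\{cs,\,c\}&\text{if } c\mathfrak a\text{ is on the positive side of the wall between }c\mathfrak a\text{ and }cs\mathfrak a,\\ \{cs\}&\text{otherwise.}\end{cases}
$$
Staying at $c$ is a *fold*. A sequence of such steps along a reduced expression of $x$ is a *positively folded gallery of type $x$*. Let $c\star x$ be the set of endpoints of these galleries starting at $c$. It does not depend on the reduced expression [GS, §5].

If $\varphi$ is a chamber at infinity and $g\in W_0$ sends it to the antidominant chamber, then the regular shadow of [GS] is
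$$\mathrm{Sh}_\varphi(x)=g^{-1}(g\star x).$$
Its elements with a given linear part form a *partial shadow*. Shadows record which Iwahori orbits meet which semi-infinite orbits in the affine flag variety [GHKR, PRS].

### 1.2. Previous results

The main theorems of Graeber and Schwer [GS, Theorems 7.1 and 7.3] are recursions for regular and partial shadows. They compute a shadow in $O(\ell(x)\,|\mathrm{Sh}_\varphi(x)|)$ operations, which is $O(\ell(x)^{d+1})$. Milićević, Naqvi, Schwer and Thomas [MNST] extended the recursive approach to chimney orientations. Schwer's survey [Sw, §3] records that no closed formulas are available.

Schremmer [Sc] describes the closely related Hecke structure constants by paths in the double Bruhat graph, when the regularity of $x$ is large compared with the drop in length. This concerns points near the extreme points of a shadow. Masters [Ma] treats shadows for the trivial orientation in type $\tilde A_2$.

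Convexity theorems are known for spherical double cosets (see [Hi]), for weights of Demazure modules outside type $E$ [BJK], and for weights attached to Richardson varieties in type $A$ [Ye].

Nonvanishing of structure constants of the *spherical* Hecke algebra of $GL_n$ is Littlewood–Richardson positivity, which is decidable in polynomial time [KT, MNS]. I know of no earlier hardness result at Iwahori level.

### 1.3. Results

Every $x\in\widetilde W$ is uniquely $x=z\,t_\lambda f$ with $z\in W_0$, $\lambda$ dominant, and $f\mathfrak a$ in the box $\{0<\alpha_i<1\text{ for all }i\}$. Its *standard expression* is $z$, then $\lambda_1$ blocks $t_{\omega_1}$, and so on up to $\lambda_d$ blocks $t_{\omega_d}$, then $f$. Each factor is written using a fixed reduced expression.

The *core* of $x$ is $x^\circ=z\,t_{\lambda^\circ}f$, where $\lambda_i^\circ=\min(\lambda_i,2N+1)$. There are only finitely many cores.

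For a gallery $\mathfrak g$ following a standard expression, let $D_i(\mathfrak g)\subseteq W_0\omega_i$ be the set of vectors $\bar y\omega_i$, where $y$ is the starting point of a block $t_{\omega_i}$ containing no fold. For a finite set $D$, let $kD=D+\dots+D$ be the $k$-fold sumset, with $0D=\{0\}$.

**Theorem 1 (closed formula).** *For all $c,x\in\widetilde W$,*
$$
c\star x=\bigcup_{\mathfrak g}\Big\{t_\mu\,\mathrm{end}(\mathfrak g)\ :\ \mu\in\sum_{i=1}^d(\lambda_i-\lambda_i^\circ)\,D_i(\mathfrak g)\Big\},
$$
*where $\mathfrak g$ runs over the positively folded galleries from $c$ along the standard expression of $x^\circ$.*

Thus one finite table, depending only on $\Phi$, gives all regular and partial shadows.

The method also applies to chimneys. For a set $J$ of simple roots, change the orientation of the walls with root in $\Phi_J$ so that the positive side is the one not containing $\mathfrak a$. Define $\star_J$ accordingly. Up to the action of $W$, these are the chimney orientations, and $\star_\emptyset=\star$.

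**Proposition 2.** *Fix $\Phi$, $J$ and the linear parts of $c,x,y$. The condition $y\in c\star_Jx$ is equivalent to a fixed Boolean combination of linear inequalities and congruences in $c(0),x(0),y(0)$. Consequently, given these vectors in binary:*

1. *membership is decidable in $O(\log(2+\ell(c)+\ell(x)+\ell(y)))$ bit operations;*
2. *the set $c\star_Jx$ can be listed in $O(|c\star_Jx|)$ arithmetic operations;*
3. *$|c\star_Jx|$ is a piecewise quasi-polynomial in $(c(0),x(0))$.*

We next identify the shape of a shadow. For $u\le v$ in $W_0$, the *Bruhat interval polytope* [KW] is
$$P_{u,v}(\nu)=\operatorname{conv}\{w\nu:u\le w\le v\}.$$
An *edge* of $[u,v]$ is a pair $\{w,s_\beta w\}\subseteq[u,v]$. Let $L_{u,v}$ be the lattice generated by the coroots $\beta^\vee$ of all edges.

We need one constant. Let $\kappa$ be the largest length of a sequence with no nonempty zero-sum subsequence in the torsion subgroup of $Q/L'$, where $L'$ ranges over lattices generated by coroots. In type $A$ these quotients are torsion-free, so $\kappa=0$. In types $B,C,D$ we have $\kappa\le d$. Indeed, in the usual coordinates $\mathbb Z^d/L'$ is a direct sum of at most $d$ groups $\mathbb Z$ or $\mathbb Z/2$.

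Let $x=z\,t_\nu z'\in W$, with $z,z'\in W_0$ and $\nu$ regular dominant. Fix $g\in W_0$, and put
$$u=gz,\qquad S_v=\{\mu\in Q:\ t_\mu vz'\in g\star x\}\quad(v\in W_0).$$
The partial shadows of $x$ are the sets $\{g^{-1}t_\mu vz':\mu\in S_v\}$.

**Theorem 3 (convexity).** *There is a constant $C$, depending only on $\Phi$, such that the following hold.*

**(a)** *$S_v$ is empty unless $u\le v$. If $u\le v$, then $S_v\subseteq P_{u,v}(\nu)\cap(u\nu+L_{u,v})$.*

**(b)** *If $u\le v$ and all $\nu_i\ge2$, then $S_v\neq\emptyset$, and every point of $P_{u,v}(\nu)$ is within distance $C$ of $S_v$.*

**(c)** *If $u\le v$ and all $\nu_i\ge\kappa+2$, then $S_v$ contains every point of $P_{u,v}(\nu)\cap(u\nu+L_{u,v})$ at distance at least $C$ from the relative boundary of the polytope.*

**(d)** *In type $A$, if $u\le v$ and all $\nu_i\ge2$, then*
$$\big(u\rho+v\rho+P_{u,v}(\nu-2\rho)\big)\cap Q\ \subseteq\ S_v\ \subseteq\ P_{u,v}(\nu)\cap Q.$$

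**(e)** *If all $\nu_i\ge\kappa+2$, then*
$$|\mathrm{Sh}_\varphi(x)|=\sum_{v\ge u,\ \operatorname{rank}L_{u,v}=d}\frac{\operatorname{vol}P_{u,v}(\nu)}{\operatorname{covol}L_{u,v}}+O\big(\ell(x)^{d-1}\big).$$

Part (a) is an elementary bound of a familiar kind (compare [AH, Lemma 4.10]). The new content is in the converse statements.

For example, in type $\tilde A_2$ with $u=1$, the shadow has $\nu_1^2+4\nu_1\nu_2+\nu_2^2+O(\ell(x))$ elements. The hypothesis $\nu_i\ge2$ in (b) cannot be weakened to $\nu_i\ge1$: in $\tilde A_2$ the element $t_\rho w_0$ is a simple reflection, so its shadows have at most two elements.

The sublattice is also needed. In type $B_2$ with $\alpha_2^\vee$ long, $L_{s_1,\,s_2s_1s_2}$ has index $2$ in $Q$. The corresponding partial shadows therefore have holes throughout.

The last theorem shows that the boundary layer in Theorem 3 is computationally hard.

**Theorem 4 (hardness).** *With $n$ part of the input, the following problems are NP-complete.*

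**(a)** *Given $a,b,\sigma\in S_n$, decide whether $T_b$ occurs in $T_aT_\sigma$ in the generic Iwahori–Hecke algebra. Equivalently, decide whether $BbB\subseteq BaB\sigma B$ in $GL_n(\mathbb C)$, with $B$ the upper triangular subgroup. This holds even when $\sigma$ is a power of the long cycle.*

**(b)** *Given $\varphi$ and reduced words for $x,y$ in type $\tilde A_{n-1}$, decide whether $y\in\mathrm{Sh}_\varphi(x)$. This holds even when $\nu=2\rho$ and the question is whether the vertex $v\nu$ of $P_{u,v}(\nu)$ lies in $S_v$.*

Unless $\mathrm P=\mathrm{NP}$, no membership test is therefore polynomial in both the length and the rank.

## 2. Preliminaries

Three properties follow directly from the definition.

- **Concatenation.** If $\ell(xx')=\ell(x)+\ell(x')$, then $c\star xx'=\bigcup_{y\in c\star x}y\star x'$.
- **Translation.** $(t_\mu c)\star x=t_\mu(c\star x)$.
- **Reversal.** $y\in c\star x$ if and only if $c\in y\star x^{-1}$.

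For dominant $\lambda$ we have $\ell(t_\lambda)=\sum_{\gamma>0}\langle\lambda,\gamma\rangle$. If $z\in W_0$ and $y\mathfrak a$ is in the dominant chamber, counting separating walls gives
$$\ell(z\,t_\lambda y)=\ell(z)+\ell(t_\lambda)+\ell(y).\tag{1}$$
In particular, standard expressions are reduced.

We also use the usual description of folds by reflections. Suppose a minimal gallery from $\mathfrak a$ to $x\mathfrak a$ crosses the walls $\{\gamma_j=k_j\}$ in order, with reflections $r_j$. Choose signs so that it passes from $\gamma_j<k_j$ to $\gamma_j>k_j$. Starting at $c$ and folding at $j_1<\dots<j_m$ gives the endpoint $c\,r_{j_1}\cdots r_{j_m}x$. The folds are all allowed exactly when
$$\bar c\,\bar r_{j_1}\cdots\bar r_{j_{h-1}}(\gamma_{j_h})>0\qquad(1\le h\le m).\tag{2}$$

We recall why **a positively folded gallery has at most $N$ folds** (see [GS, §4]). Suppose $x\mathfrak a$ lies in the $z$-translate of the dominant chamber. Every root exceeds $-1$ on $\mathfrak a$, so $k_j\ge0$. Hence $\gamma_j$ is positive on $x\mathfrak a$, that is, $z^{-1}\gamma_j>0$. By (2), the lengths of the elements $\bar c\,\bar r_{j_1}\cdots\bar r_{j_h}z\in W_0$ strictly increase with $h$. Thus $m\le N$.

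## 3. The closed formula

The argument is a pumping argument, in the spirit of Parikh's theorem for regular languages.

**Proof of Theorem 1.** An unfolded block $t_{\omega_i}$ takes $y$ to $t_{\bar y\omega_i}y$. Duplicating or deleting it translates the rest of the gallery by $\pm\bar y\omega_i$, so all folds remain allowed. Duplicating blocks in a gallery of type $x^\circ$ proves the inclusion $\supseteq$.

Conversely, take a gallery of type $x$, and suppose $\lambda_i>2N+1$. There are at most $N$ folds, so at least $N+2$ of the blocks $t_{\omega_i}$ are unfolded. Between blocks, the linear part changes only across a folded block. These unfolded blocks therefore have at most $N+1$ different displacement vectors.

Two of them have the same displacement. Delete one; no set $D_j$ changes. After $\lambda_i-\lambda_i^\circ$ such deletions for every $i$, we have a gallery $\mathfrak g$ of type $x^\circ$. Each deleted displacement lies in the appropriate $D_i(\mathfrak g)$, which proves $\subseteq$. ∎

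**Proof of Proposition 2.** On any finite set of walls, the $J$-orientation is the orientation away from one alcove, namely $\mathfrak a+k\sum_{\alpha_i\notin J}\omega_i$ for large $k$.

For an orientation away from an alcove, the galleries with fixed start, type and end, weighted by $(q^{1/2}-q^{-1/2})^{\#\text{folds}}$, sum to a structure constant of the affine Hecke algebra in its normalized standard basis. This is just the quadratic relation, applied letter by letter. So $\star_J$ is independent of the reduced expression. By Lusztig's theorem [Lu, Theorem 7.2], these structure constants have degree at most $N$ in $q^{1/2}-q^{-1/2}$. Hence there are again at most $N$ folds.

A gallery along a standard expression thus consists of the parts $z$ and $f$, at most $N$ folded blocks, and at most $N+d$ runs of identical unfolded blocks. If we ignore the lengths of the runs, only finitely many patterns remain.

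Fix a pattern. The vectors $x(0)$ and $y(0)$, and the position of each fold, are affine functions of $c(0)$ and the run lengths. Each fold is allowed under a condition that is either constant or a linear inequality. So $y\in c\star_Jx$ is definable in Presburger arithmetic. Presburger's quantifier elimination gives the asserted Boolean combination, and evaluating it proves the first consequence.

For the second, apply quantifier elimination also to the statements "these first $k$ coordinates of $y(0)$ extend to a solution". Given the first $k-1$ coordinates, the admissible $k$-th coordinates form boundedly many disjoint finite arithmetic progressions. These are computable in $O(1)$ arithmetic operations. Depth-first enumeration then has no dead ends.

The third is Woods's theorem that counting functions of Presburger families are piecewise quasi-polynomial [Wo]. ∎

## 4. The convexity theorem

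### 4.1. The outer bound

Choose generic points $p\in z^{-1}\mathfrak a$ close to $0$ and $p'\in t_\nu z'\mathfrak a$ close to $\nu$. The segment from $zp$ to $zp'$ defines a minimal gallery for $x$. The segment from $p$ to $p'$ crosses walls $\{\gamma=k\}$, with $\gamma>0$, in the direction of increasing $\gamma$. It crosses them in weakly increasing order of $k/\langle\nu,\gamma\rangle\in[0,1]$.

Suppose a gallery from $g$ folds at the crossings $(\gamma_1,k_1),\dots,(\gamma_m,k_m)$. Put
$$u_j=us_{\gamma_1}\cdots s_{\gamma_j},\qquad \tau_j=k_j/\langle\nu,\gamma_j\rangle,\qquad \tau_0=0,\quad\tau_{m+1}=1.$$
Condition (2) says $u_{j-1}\gamma_j>0$, so $u=u_0<u_1<\dots<u_m$. The reflection in $\{\gamma=k\}$ is $\xi\mapsto s_\gamma\xi+k\gamma^\vee$. Hence the endpoint is $t_\mu vz'$, with $v=u_m$ and
$$\mu=v\nu+\sum_{j=1}^mk_j\,u_{j-1}\gamma_j^\vee=\sum_{j=0}^m(\tau_{j+1}-\tau_j)\,u_j\nu.\tag{3}$$
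The second expression lies in $P_{u,v}(\nu)$. The first lies in $v\nu+L_{u,v}=u\nu+L_{u,v}$. This proves (a).

### 4.2. A large sumset inside the shadow

Fix $u\le v$. Let $A_i$ consist of the points $w\omega_i$ for $w\in[u,v]$, together with the following points for each edge $\{w,s_\beta w\}$: all points of $w\omega_i+\mathbb Z\beta^\vee$ on the segment from $w\omega_i$ to $s_\beta w\omega_i$.

**Lemma 5.** *If all $\nu_i\ge2$, then*
$$S_v\supseteq u\rho+v\rho+\sum_i(\nu_i-2)A_i.$$

A single gallery uses only a chain of directions. The lemma says that incomparable directions can nevertheless be mixed freely.

**Proof.** Let $G$ be the simply connected complex group with root system $\Phi^\vee$ and weight lattice $\Lambda$, with Borel subgroup $B$ and maximal torus $T$. Let $X_w$ and $X^w$ be the Schubert and opposite Schubert varieties, and let $\mathcal L_\lambda=G\times_B\mathbb C_{-\lambda}$. For dominant $\lambda$, write in $K_T(G/B)$
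$$[\mathcal L_\lambda]\,[\mathcal O_{X_v}]=\sum_{w,\mu}c_{v,w}^{\lambda,\mu}\,e^{-\mu}\,[\mathcal O_{X_w}].$$
Put $\Gamma(\lambda)=\{\mu:c_{v,u}^{\lambda,\mu}\ne0\}$. We use two published descriptions of these coefficients.

*Lenart–Postnikov* [LP, Theorem 6.1]. Let $r_1,r_2,\dots$ be the reflections along a minimal gallery from $\mathfrak a$ to $\mathfrak a-\lambda$. Then $c_{v,u}^{\lambda,\mu}$ counts the sequences $j_1<\dots<j_m$ for which
$$v\gtrdot v\bar r_{j_1}\gtrdot\dots\gtrdot v\bar r_{j_1}\cdots\bar r_{j_m}=u,\qquad v\,r_{j_1}\cdots r_{j_m}(-\lambda)=-\mu.$$

*Brion–Lakshmibai* [BL, Lemma 1, Proposition 1 and §3]. The Richardson variety $R=X_v\cap X^u$ is reduced and irreducible. Let $\mathcal I\subseteq\mathcal O_R$ be the ideal sheaf of $X_v\cap\partial X^u$. Then
$$\sum_\mu c_{v,u}^{\lambda,\mu}e^{-\mu}=\operatorname{char}H^0(R,\mathcal L_\lambda\otimes\mathcal I).\tag{4}$$
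Indeed, the classes $[\mathcal O_{X^w}(-\partial X^w)]$ are dual to the Schubert classes (see [GK] for the equivariant statement). So the left side is the equivariant Euler characteristic of $\mathcal L_\lambda\otimes\mathcal I$, whose higher cohomology vanishes.

In the first description, all the roots $\gamma_j$ of (2) are negative. A decreasing Bruhat chain therefore satisfies (2). Thus $\mu\in\Gamma(\lambda)$ implies $t_{-\mu}u\in v\star t_{-\lambda}$. By reversal and translation,
$$\mu\in\Gamma(\lambda)\quad\Longrightarrow\quad t_\mu v\in u\star t_\lambda.\tag{5}$$

The extremal section of $\mathcal L_\rho$ of weight $-u\rho$ vanishes on $\partial X^u$ but not at $uB$. By (4), $u\rho\in\Gamma(\rho)$.

Next, for each $\delta\in A_i$ there is a section of $\mathcal L_{\omega_i}$ of weight $-\delta$ that is nonzero on $R$. For $\delta=w\omega_i$, take the extremal section. For an edge $w<w'=s_\beta w$, consider the $T$-stable curve joining $wB$ and $w'B$. It lies in $X_{w'}\cap X^w\subseteq R$ and is an orbit of the corresponding root $SL_2$. The sections of $\mathcal L_{\omega_i}$ on this curve form an irreducible $SL_2$-module. Its $T$-weights are the negatives of the string from $w\omega_i$ to $w'\omega_i$. Restriction from $G/B$ is equivariant, and it is nonzero because $\mathcal L_{\omega_i}$ is globally generated. Hence it is onto, which gives the required sections.

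Since $R$ is integral, products of nonzero sections are nonzero. By (4), $\Gamma(\lambda)+A_i\subseteq\Gamma(\lambda+\omega_i)$. Therefore
$$\Gamma(\nu-\rho)\supseteq u\rho+\sum_i(\nu_i-2)A_i.$$

Finally, $x=z\cdot t_{\nu-\rho}\cdot(t_\rho z')$ is length-additive by (1). Leave the first and last factors unfolded and apply (5) to the middle one. For $\mu\in\Gamma(\nu-\rho)$ we obtain a gallery passing through
$$g,\qquad u,\qquad t_\mu v,\qquad t_{\mu+v\rho}vz'.$$
So $S_v\supseteq v\rho+\Gamma(\nu-\rho)$. ∎

### 4.3. Filling the polytope

This step adapts Khovanskii's argument for iterated sumsets [Kh]. We need it uniformly when some multiplicities stay small.

Put $L=L_{u,v}$ and $E_i=A_i-u\omega_i$, so that $0\in E_i$. The edges connect $[u,v]$. Hence the group $L_i$ generated by $E_i$ is generated by the coroots of those edges for which $w\omega_i\neq s_\beta w\omega_i$. In particular $L=\sum_iL_i$.

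For $n\in\mathbb N^d$, put
$$\Sigma(n)=\sum_in_iE_i,\qquad \Pi(n)=\operatorname{conv}\Sigma(n),\qquad r=1+\sum_i\sum_{e\in E_i}|e|.$$
All balls below are taken in the real span of $L$. Call a point *$D$-deep* in a set if the ball of radius $D$ around it lies in that set. We use two elementary facts.

- **Rounding.** Every point of $\Pi(n)$ is within distance $r$ of $\Sigma(n)$. To see this, round down the coefficients of the nonzero elements of each $E_i$, and assign the remainder to $0$.
- **Erosion.** Suppose $\Pi$ lies within distance $s\le D$ of a compact convex set $\Pi'$. Then every $D$-deep point of $\Pi$ is $(D-s)$-deep in $\Pi'$. This follows by comparing support functions.

**Lemma 6.** *There is $D$ such that, whenever all $n_i\ge\kappa$, every point of $L$ that is $D$-deep in $\Pi(n)$ belongs to $\Sigma(n)$.*

**Proof.** Let $Y=\{y\in L:|y|\le r\}$. Call $I\subseteq\{1,\dots,d\}$ *spanning* if $L_I=\sum_{i\in I}L_i$ has finite index in $L$. For $K\ge\kappa$, let $m^I\in\mathbb N^d$ have coordinates $K$ on $I$ and $\kappa$ elsewhere. We claim that, for large $K$ and every spanning $I$, there is $c_I\in L$ with
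$$c_I+Y\subseteq\Sigma(m^I).\tag{6}$$

The finite group $L/L_I$ is contained in the torsion subgroup of $Q/L_I$. Each element of the image of $L_i$ in it is a sum of images of elements of $E_i$. A shortest such sum has no nonempty zero-sum subsequence, so it has at most $\kappa$ terms. Therefore $\sum_i\kappa E_i$ maps onto $L/L_I$.

Write each $y\in Y$ as an element of $\sum_i\kappa E_i$ plus an integer combination of elements of the $E_i$ with $i\in I$. Let $h$ bound the absolute values of all these integer coefficients. Adding $c_I=h\sum_{i\in I}\sum_{e\in E_i}e$ makes them nonnegative. This proves (6) for large $K$.

Fix such a $K\ge1$ and put $D=2Kr$. Let $\mu\in L$ be $D$-deep in $\Pi(n)$, and let $I=\{i:n_i\ge K\}$.

If $I$ were not spanning, a unit linear functional vanishing on $L_I$ would have absolute value at most $Kr$ on $\Pi(n)$. This contradicts the existence of a $D$-deep point.

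So $I$ is spanning. Put $n'=n-m^I\in\mathbb N^d$. All points of $\Pi(m^I)$, including $c_I$, have norm at most $Kr$. By erosion, $\mu-c_I\in\Pi(n')$. By rounding, $\mu-c_I\in\Sigma(n')+Y$. Now (6) gives $\mu\in\Sigma(n')+\Sigma(m^I)=\Sigma(n)$. ∎

**Proof of Theorem 3(b)–(e).** Put $n_i=\nu_i-2$ and $\varepsilon=v\rho-u\rho$. Then $\varepsilon\in L$ and $|\varepsilon|\le r$. Lemma 5 reads
$$S_v-u\nu\supseteq\varepsilon+\Sigma(n).$$
Also $P_{u,v}(\nu)-u\nu$ is contained in $\Pi(\nu_1,\dots,\nu_d)$, which lies within distance $2r$ of $\Pi(n)$. Rounding proves (b), with distance $4r$.

Since $\nu$ is regular, $P_{u,v}(\nu)-u\nu$ spans $\mathbb RL$. Suppose $\mu-u\nu\in L$ is $(D+3r)$-deep in this polytope. By erosion, $\mu-u\nu-\varepsilon$ is $D$-deep in $\Pi(n)$. Lemma 6 proves (c). There are finitely many pairs $u\le v$, so one constant $C$ suffices.

In type $A$ all $\omega_i$ are minuscule, so $A_i=\{w\omega_i:w\in[u,v]\}$. Regard these as $0/1$ vectors in $\mathbb Z^{d+1}$. They index the Plücker coordinates that do not vanish identically on $R$ [BL, Lemma 2]. As $R$ is irreducible, they are the bases of the matroid of a generic point. Every integer point in a Minkowski sum of matroid base polytopes is a sum of bases, one from each summand [Sj, Corollary 46.2c]. Hence $\sum n_iA_i\supseteq P_{u,v}(\nu-2\rho)\cap Q$, and Lemma 5 gives (d).

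Finally, the polytopes have diameter $O(\ell(x))$. A lower-dimensional one contains $O(\ell(x)^{d-1})$ lattice points. For a full-dimensional one, a bounded neighbourhood of its boundary has volume $O(\ell(x)^{d-1})$. Thus (e) follows from (a) and (c). ∎

## 5. NP-completeness

Write permutations in one-line notation. On $W_0=S_n$, the folding rule is:

> The letter $i$ swaps the entries in positions $i,i+1$. If the left entry is larger, it may instead leave them in place.

For an arbitrary word $\mathbf w$, not necessarily reduced, write $a\xrightarrow{\mathbf w}b$ if some *run* of this rule leads from $a$ to $b$.

In the Hecke algebra, $T_aT_s=T_{as}$ if $as>a$, and $T_aT_s=qT_{as}+(q-1)T_a$ otherwise. There is no cancellation for $q>1$. So for a reduced word $\mathbf w$ of $\sigma$,
$$a\xrightarrow{\mathbf w}b\iff b\in a\star\sigma\iff T_b\text{ occurs in }T_aT_\sigma.$$
Products of Bruhat cells obey the same rule.

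Both problems in Theorem 4 are in NP, with the set of folds as certificate. We first prove hardness for arbitrary words, then pass to reduced words.

### 5.1. Collisions and gadgets

Let $\mathbf e$ be the word $(2,1,3,2)$, acting on any four consecutive positions. If both left entries are smaller than both right entries, all four swaps are forced. The two pairs then change places and keep their internal orders.

**Lemma 7 (collision).** *Suppose both left entries are larger than both right entries. The runs of $\mathbf e$ that end with the two large entries on the left have exactly the following effects: either nothing changes, or one letter of the rule is applied within each pair.*

**Proof.** Suppose the first letter $2$ does not swap. Then the last must not swap either, and both choices are allowed. In between, the letters $1$ and $3$ act within the pairs.

Suppose the first letter swaps, taking $(a_1,a_2,a_3,a_4)$ to $(a_1,a_3,a_2,a_4)$. The last letter must swap $a_3$ and $a_2$ back. So the letters $1$ and $3$ must not swap, which is allowed. Nothing changes overall. ∎

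A *gadget* has a *register* $Z$ of two or three values, *left ports* $F_1,\dots,F_p$, and *right ports* $F'_1,\dots,F'_q$. Each port is a pair of values. The values are ordered blockwise by
$$F'_1<\dots<F'_q<Z<F_p<\dots<F_1.$$
The initial arrangement is
$$F_p\cdots F_1\ Z\ F'_1\cdots F'_q,$$
with each port increasing and the register in a prescribed order.

The gadget's word consists of $p$ left steps and $q$ right steps, interleaved in a prescribed way. The $j$-th left step first applies $\mathbf e$ to the two positions immediately left of the register and the first two register positions. It then applies $\mathbf e$ another $p-j$ times, each time two positions further left. Right steps are the mirror image, using the last two register positions.

Call a run *clean* if it ends with the blocks in the order
$$F_1\cdots F_p\ Z\ F'_q\cdots F'_1$$
and with $Z$ increasing. The *bit* of a port is $0$ if it ends increasing, and $1$ otherwise.

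**Lemma 8.** *Associate to each left step the letter acting on the first two register positions, and to each right step the letter acting on the last two. A vector of bits occurs in a clean run if and only if the subword selected by its ones can take the initial register to the increasing one.*

**Proof.** We use induction on the steps. Before the $j$-th left step of a clean run, the left part reads $F_1\cdots F_{j-1}F_p\cdots F_j$, and the unused ports are still increasing.

The final positions of $F_j$ are never touched after this step. Within the step, only the first $\mathbf e$ touches the register. So this first $\mathbf e$ must leave both values of $F_j$ outside the register.

By Lemma 7 there are two possibilities. Either nothing changes and the bit is $0$, or the register undergoes its letter and $F_j$ becomes decreasing. The rest of the step is forced, because $F_j$ is larger than the unused ports on its left.

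Right steps are symmetric. Conversely, all these choices are available in a run. ∎

We use two kinds of gadgets.

**Variable gadget.** The register has size three and starts increasing. The steps are left, right, left, right, so the register word is $1212$. The empty word, $11$ and $22$ can return $123$ to itself. The other subwords cannot:

| subword | $1$ | $2$ | $12$ | $21$ | $121,\ 212$ | $112$ | $122$ | $1212$ |
|---|---|---|---|---|---|---|---|---|
| outcomes | $213$ | $132$ | $231$ | $312$ | $321$ | $132,\ 231$ | $213,\ 231$ | $312,\ 321$ |

Thus the ports with bit $1$ are none, or exactly the two left ports, or exactly the two right ports.

**Clause gadget.** The register has size two and starts decreasing. There may be any number of left and right ports, used in any order. Any positive number of letters can take $21$ to $12$. So the possible bit vectors are exactly the nonzero ones.

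### 5.2. Arbitrary words

**Proposition 9.** *Deciding whether $a\xrightarrow{\mathbf w}b$ is NP-hard.*

**Proof.** We reduce from satisfiability of CNF formulas. We may assume each variable occurs exactly twice positively and twice negatively. To arrange this, replace the $k$ occurrences of a variable by new variables $\xi_1,\dots,\xi_k$, and add the clauses $\neg\xi_i\vee\xi_{i+1}$ cyclically. Each new variable now occurs three times, with both signs. Repeat its rarer literal inside the clause containing it.

Take a variable gadget for each variable. For each clause, take a clause gadget with one left port per positive literal and one right port per negative literal.

Order all occurrences of literals. In the final layout of each gadget, assign its left ports, from left to right, to its positive occurrences in this order. Assign its right ports to its negative occurrences in the same way. Each occurrence now has one variable port and one clause port.

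The permutation $a$ consists of the initial arrangements of all gadgets, side by side, with the variable gadgets first. All values in an earlier gadget are smaller than all values in a later one. The word $\mathbf w$ has three stages.

1. Apply the word of each gadget.
2. Apply a reduced word that rearranges the positions as follows. First come the positive occurrences in order, then the registers in order, then the negative occurrences in order. Each occurrence occupies a block of four positions: its variable port followed by its clause port.
3. Apply $\mathbf e\mathbf e$ to each occurrence block.

In the target $b$, each register holds its own values in increasing order. Each occurrence block holds the values of its clause port in increasing order, followed by those of its variable port in increasing order. The construction takes polynomial time.

The rearrangement in stage 2 preserves the order of positions within each gadget. So each of its letters meets entries from different gadgets, with the smaller entry on the left. Stage 2 is therefore forced.

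Stage 3 moves no value between blocks. Hence a run can reach $b$ only if stage 1 was clean in every gadget.

In that case the first $\mathbf e$ in each block is forced. By Lemma 7, the second can reach the target exactly when both pairs are increasing or both are decreasing. Thus $a\xrightarrow{\mathbf w}b$ if and only if the gadgets have clean runs in which the two bits of each occurrence agree.

Given such runs, declare a variable true exactly when its left ports have bit $1$. Every occurrence with bit $1$ is then a true literal, and every clause has one. Conversely, given a satisfying assignment, give bit $1$ exactly to the true literals. ∎

### 5.3. From arbitrary words to reduced words

**Proposition 10.** *Given $a,b\in S_n$ and $\mathbf w=(i_1,\dots,i_m)$, one can construct in polynomial time $a',b',\sigma\in S_{2n+m}$, with $\sigma$ a power of the long cycle, such that*
$$a\xrightarrow{\mathbf w}b\iff b'\in a'\star\sigma.$$

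**Proof.** Let $\sigma$ move the first $n+m$ entries past the last $n$. The wiring diagram of a reduced word for $\sigma$ is a grid with $n+m$ rows directed rightwards and $n$ columns directed upwards. The input lists the rows from top to bottom, then the columns from left to right. The output lists the columns, then the rows, in the same orders.

A run labels the edges of the grid by values. At each vertex, the two incoming values either both go straight or both turn. Turning is allowed exactly when the value arriving from the left is larger than the one arriving from below. So values weakly decrease along rows and weakly increase along columns.

*Construction.* We give each line a birth time and a death time.

- Column $j$ is born at time $j$ and dies at time $n+m+j$.
- Start with $n$ rows. The $k$-th from the top is born at time $a_k$.
- At time $n+h$, for $1\le h\le m$, the $(i_h+1)$-th live row from the top dies. A new row is born, inserted immediately above the $i_h$-th live row.
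- Of the $n$ rows remaining at the end, the $k$-th from the top dies at time $n+m+b_k$.

A line is *alive at $t$* if $\text{birth}\le t<\text{death}$.

A row has its death time as input value and its birth time as output value. A column has its birth time as input and its death time as output. The inputs and the outputs are each a permutation of $1,\dots,2n+m$. These permutations are $a'$ and $b'$.

*From a grid run to a run of $\mathbf w$.* Let $M_t$ be the set of turning vertices whose two values $p<q$ satisfy $p\le t<q$. By monotonicity, a line contains exactly one vertex of $M_t$ if it is alive at $t$, and none otherwise.

The value $t$ follows a path going up and to the right. Its turns from rightward to upward are exactly $M_{t-1}\setminus M_t$. Its turns from upward to rightward are exactly $M_t\setminus M_{t-1}$.

For $n\le t\le n+m$, all columns are alive. Reading the columns of the vertices of $M_t$ from top to bottom then gives a permutation $a^{(t)}$. We show that these permutations form a run of $\mathbf w$ from $a$ to $b$.

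The value $j\le n$ enters in column $j$. A second turn would give a vertex of $M_{j-1}$ in a later column, which is not yet alive. So it turns exactly once, into the row born at $j$. Hence $a^{(n)}=a$.

The value $t=n+m+j$ leaves through column $j$. A turn from upward to rightward would give a vertex of $M_t$ in an earlier column, which is dead. So it turns exactly once, out of the row dying at $t$. Hence $a^{(n+m)}=b$.

Now let $t=n+h$ with $1\le h\le m$. The value $t$ travels from the dying row $r_-$ to the newborn row $r_+$. Between them there is exactly one row $r_0$ alive at $t-1$ or at $t$. Let $(r_0,j')$ and $(r_-,j)$ be the vertices of $M_{t-1}$ in the two old rows. Then $a^{(t-1)}$ has the entries $j',j$ in positions $i_h,i_h+1$. There are two possibilities.

1. The path does not turn in $r_0$. The two vertices become $(r_+,j)$ and $(r_0,j')$. The entries are swapped.
2. The path turns in $r_0$, which requires $j<j'$. The two vertices become $(r_+,j')$ and $(r_0,j)$. The entries stay in place.

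This is the rule for the letter $i_h$. Thus $a\xrightarrow{\mathbf w}b$.

*From a run of $\mathbf w$ to a grid run.* For $n\le t\le n+m$, let $M_t$ encode the current permutation on the live rows, as above. For $t<n$, take the vertices of $M_n$ in columns at most $t$. For $t>n+m$, take the vertices of $M_{n+m}$ in columns greater than $t-n-m$.

Each line then has exactly one marked vertex at each time when it is alive, and none at other times. By cases 1 and 2, the mark on a row moves weakly left as time increases, and the mark on a column moves weakly up.

Label an edge of a row by the row's birth time plus the number of times at which its mark is to the right of that edge. Label an edge of a column by the column's birth time plus the number of times at which its mark is below that edge. The boundary labels are $a'$ and $b'$.

At a vertex that is never marked, both labels go straight. Any other vertex is marked during an interval $p\le t<q$, by monotonicity. There the row label changes from $q$ to $p$, and the column label from $p$ to $q$. This is an allowed turn, so we have a grid run. ∎

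**Proof of Theorem 4.** Propositions 9 and 10 prove (a).

For (b), take an instance $(a,b,\sigma)$ of (a). Put $g=a$, $v=b$ and $x=\sigma t_\nu$, where $\nu\in Q$ is regular dominant. By (1),
$$a\star x=\bigcup_{c\in a\star\sigma}c\star t_\nu.$$
Apply (3) to a gallery of type $t_\nu$ starting at $c\in W_0$. Here every $k_j\ge1$, and every $u_{j-1}\gamma_j^\vee$ is a positive coroot. So the endpoint is $t_{b\nu}b$ exactly when there are no folds and $c=b$. Therefore
$$v\nu\in S_v\iff b\in a\star\sigma.$$
If $a\sigma\not\le b$, which is testable in polynomial time, the answer is no by Theorem 3(a). Otherwise $v\nu$ is a vertex of $P_{u,v}(\nu)$. For $\nu=2\rho$, all the elements involved have length $O(n^3)$, so the reduction takes polynomial time. ∎
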